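# SMOOTH MINKOWSKI SUMS AND NEF PARTITIONS OF TORIC FANO VARIETIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We construct smooth toric Fano varieties whose anticanonical class has a decomposition into two big and nef classes that does not come from a nef partition. The examples arise by repeating the Cox variables of a toric surface, starting from two lattice polygons whose Minkowski sum is smooth and contains an indecomposable lattice point. We also show that the general member of the associated Calabi-Yau family can fail to be Frobenius split in every characteristic up to a prescribed bound, but never in infinitely many characteristics.

## 1. INTRODUCTION

A decomposition $-K_X=L_1+\cdots+L_m$ of the anticanonical class of a toric Fano variety into big and nef classes determines a family of Calabi-Yau complete intersections in $X$. The mirror construction of Batyrev and Borisov requires one more piece of data [Bo93, BB96]. This is a *nef partition*: a division of the invariant prime divisors of $X$ into $m$ groups, the $j^{\text{th}}$ of which sums to $L_j$. Equivalently, the product of all the Cox variables must factor into monomials of degrees $L_1,\ldots,L_m$. For two cubics in $\mathbb P^5$, one may take

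$$(*)\qquad z_0z_1z_2z_3z_4z_5=(z_0z_1z_2)(z_3z_4z_5).$$

Batyrev and Borisov pointed out that a nef partition need not exist when $X$ is only assumed to be Gorenstein [BB96, Remark 4.7]. Here we settle the case of smooth $X$.

The question is one about lattice points. The anticanonical polytope is a Minkowski sum $P=P_1+\cdots+P_m$ of lattice polytopes, and a nef partition exists exactly when the origin is a sum $u_1+\cdots+u_m$ of lattice points $u_j\in P_j$. A standard failure is the square with vertices $(\pm1,0)$ and $(0,\pm1)$, which is a sum of two segments. Its toric surface is singular, and resolving the singularities destroys the ampleness of $-K_X$.

If $X$ is both smooth and Fano, then $P$ is *smooth*: the primitive edge vectors at each vertex form a lattice basis. Under this hypothesis nef partitions are known to exist in many cases. They exist when the Picard number is at most three, by a theorem of Robins [Ro21]. They also exist when the ray generators form a unimodular system, since the set of real decompositions of a lattice point into two summands is then a lattice polytope. In general, however, the answer is negative.

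Say that a class $L$ is *ample outside* a closed subset $W$ if, for every point not in $W$, one can write $L$ as an ample $\mathbb Q$-divisor plus an effective $\mathbb Q$-divisor missing that point.

**Theorem 1.** *For every $n\geq 86$, there is a smooth toric Fano variety $X$ of dimension $n$, with big and nef classes $L_1$ and $L_2$, such that $-K_X=L_1+L_2$ and this decomposition does not come from a nef partition.*

*For every $c$, there is also such an example, of some dimension, in which $L_1$ and $L_2$ are both ample outside a closed subset of codimension at least $c$.*

The source of these examples is two-dimensional. Consider the polygons

$$P_1=\operatorname{conv}\{(0,0),(5,1),(9,2),(12,3),(14,4),(15,5)\},$$
$$P_2=\operatorname{conv}\{(0,0),(1,0),(1,5),(0,5),(-2,4),(-3,3),(-3,2),(-2,1)\}.$$

Their sum is a smooth 14-gon with $(2,1)$ in its interior. But if a lattice point of $P_1$ and a lattice point of $P_2$ add up to a point of height one, its first coordinate lies in $\{-2,-1,0,1\}\cup\{3,4,5,6\}$.

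To turn this into a statement about Fano varieties, we repeat each Cox variable of the surface as many times as the lattice distance from $(2,1)$ to the corresponding edge. This operation is well known. It is Ewald's canonical extension, or iterated wedge [Ew86, BBCG15], and for special multiplicities it produces the toric quasimap spaces of [MP95, Gi98]. McDuff used it to pass from smooth polytopes to smooth reflexive ones [Mc11]. The new ingredient is the construction of the polygons.

The polygons also bear on a question of Oda [Od97]. He asked whether
$$H^0(X,L_1)\otimes H^0(X,L_2)\to H^0(X,L_1+L_2)$$
is surjective when $X$ is a smooth projective toric variety, $L_1$ is ample, and $L_2$ is nef. This is true for surfaces [Fa02, HNPS08], and projective normality was recently proved for threefolds [CL26]. The example above shows that, already for surfaces, it is not enough for $L_1$ and $L_2$ to be nef with ample sum. We do not settle Oda's question, which remains open. A positive answer would produce a nef partition whenever one of the two classes is ample, so the second part of Theorem 1 comes close to that case without reaching it. The existence of nef partitions has also been studied for weighted complete intersections [Ov23], and the notion has been generalized to non-Gorenstein toric varieties [ACG26].

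Our second result concerns positive characteristic. Illusie proved that a general complete intersection in projective space is ordinary, in every characteristic [Il90]. In particular, a general Calabi-Yau complete intersection in projective space is Frobenius split. For smooth toric Fano varieties this holds only in large characteristic, and there is no uniform bound.

**Theorem 2.** *Let $X$ be a smooth toric Fano variety, let $-K_X=L_1+\cdots+L_m$ with each $L_j$ big and nef and $m<\dim X$, and let $Z$ be a general complete intersection of these degrees over an algebraically closed field of characteristic $p$.*

(a) *For a fixed fan and fixed classes, $Z$ is smooth and Frobenius split for all but finitely many $p$.*

(b) *For every $k\geq2$, there is an example with $m=2$ in which $Z$ is a smooth Calabi-Yau variety for every $p$, and is Frobenius split if and only if $p>k$. When $p\le k$, no smooth member of the family is Frobenius split.*

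## 2. DIVISORS AND POLYTOPES

We collect the standard facts we need; see [CLS11] for proofs. The ground field $\mathbb F$ is algebraically closed, of any characteristic. Let $M$ and $N$ be dual lattices of rank $n$, and let $\Delta$ be a smooth complete fan in $N_{\mathbb R}$ with primitive ray generators $v_1,\ldots,v_r$. Write $X$ for the toric variety and $D_1,\ldots,D_r$ for its invariant prime divisors. With $B=\operatorname{Pic}(X)$, the sequence

$$0\to M\to\mathbb Z^r\xrightarrow{\ \deg\ }B\to0$$

is exact, where $u\mapsto(\langle u,v_i\rangle)_i$ and $\deg(e_i)=[D_i]$. The Cox ring $\mathbb F[z_1,\ldots,z_r]$ is graded by $B$.

For $a\in\mathbb Z^r$, set $P_a=\{u\in M_{\mathbb R}\mid\langle u,v_i\rangle\geq-a_i\text{ for all }i\}$. If $L=\deg(a)$, the map $u\mapsto(\langle u,v_i\rangle+a_i)_i$ identifies $P_a$ with

$$P(L)=\{w\in\mathbb R^r_{\geq0}\mid\deg(w)=L\}.$$

The lattice points of $P(L)$ are the exponents of the monomials of degree $L$, and these monomials form a basis of $H^0(X,L)$.

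For a maximal cone $\sigma$, let $I(\sigma)$ be the set of indices of its rays. The classes $[D_i]$ with $i\notin I(\sigma)$ form a basis of $B$. A class is nef if and only if its coordinates in every such basis are nonnegative, and ample if and only if they are positive. When $L$ is ample, the supports of the vertices of $P(L)$ are exactly the complements of the sets $I(\sigma)$. Nef classes are base point free. A class is big if and only if it lies in the interior of the cone spanned by the $[D_i]$.

Now let $P$ be a smooth lattice polytope with normal fan $\Delta$, and suppose $P=P_1+\cdots+P_m$ is a sum of lattice polytopes. Put
$$a^j_i=-\min_{u\in P_j}\langle u,v_i\rangle,\qquad a=a^1+\cdots+a^m.$$
Then $P_j=P_{a^j}$ and $P=P_a$. Each class $L_j=\deg(a^j)$ is nef, and it is big when $P_j$ is full-dimensional. The sum $L_1+\cdots+L_m$ is ample.

For a lattice polytope $G$, let $M_G$ be the lattice of vectors in $M$ parallel to $G$, and let $M'_G\subseteq M_G$ be the subgroup generated by differences of lattice points of $G$.

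**Lemma 2.1.** *Let $G$ be a face of the smooth polytope $P$, and write $G=G_1+\cdots+G_m$ with $G_j$ a face of $P_j$. Then $M_G=M'_{G_1}+\cdots+M'_{G_m}$.*

*Proof.* The primitive edge vectors at a vertex of $G$ form a basis of $M_G$. Each is parallel to an edge of some $G_j$, so it is a difference of two lattice points of that edge. $\square$

## 3. REPEATING THE COX VARIABLES

Let $P=P_a$ be a smooth lattice polytope with the origin in its interior, so that each $a_i$ is a positive integer. Let

$$\mathcal I=\{(i,\alpha)\mid 1\le i\le r,\ 1\le\alpha\le a_i\}.$$

Define $\Sigma\colon\mathbb Z^{\mathcal I}\to\mathbb Z^r$ by $e_{i,\alpha}\mapsto e_i$, and let $\widetilde M$ be the kernel of $\deg\circ\,\Sigma$. For $L\in B$, set

$$\widetilde P(L)=\{w\in\mathbb R^{\mathcal I}_{\geq0}\mid\Sigma(w)\in P(L)\}.$$

This is a polytope in a translate of $\widetilde M_{\mathbb R}$. The next proposition is the wedge construction of [Ew86, Mc11, BBCG15]. We prove it in the form we will use.

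**Proposition 3.1.** *The polytope $\widetilde P(\deg a)$ is smooth. Its toric variety $\widetilde X$ has dimension $n+\sum_i(a_i-1)$, and its invariant prime divisors $D_{i,\alpha}$ are indexed by $\mathcal I$. The assignment $[D_{i,\alpha}]\mapsto[D_i]$ identifies $\operatorname{Pic}(\widetilde X)$ with $B$, preserving nefness, ampleness, and bigness. Under this identification $-K_{\widetilde X}=\deg(a)$, so $\widetilde X$ is Fano.*

*Proof.* A point of $\widetilde P(\deg a)$ is a vertex if and only if the classes $[D_i]$, for $(i,\alpha)$ in its support, are linearly independent. Thus a vertex uses at most one copy of each index $i$, and it maps to a vertex of $P(\deg a)$. It follows that the supports of the vertices are obtained by choosing a maximal cone $\sigma$ together with one copy of each $i\notin I(\sigma)$.

The classes indexed by such a support form a $\mathbb Z$-basis of $B$. The remaining coordinates, which are precisely those vanishing at the vertex, therefore form a $\mathbb Z$-basis of the dual of $\widetilde M$. Hence the polytope is smooth, of dimension $\operatorname{rank}\widetilde M=\sum_i a_i-(r-n)$.

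Each coordinate $w_{i,\alpha}$ vanishes at some vertex, as one sees by choosing $\sigma$ with $i\in I(\sigma)$. So it defines a facet, and it is the primitive inward normal of that facet. Distinct coordinates define distinct facets, because the coordinates vanishing at a vertex are independent. The exact sequence of Section 2 for $\widetilde X$ is therefore

$$0\to\widetilde M\to\mathbb Z^{\mathcal I}\to B\to0.$$

The bases of $B$ attached to maximal cones are the same for $\widetilde X$ as for $X$, and so is the cone spanned by the invariant divisors. This proves the assertion about positivity. Finally, $-K_{\widetilde X}=\sum_{i,\alpha}[D_{i,\alpha}]=\sum_i a_i[D_i]$. $\square$

A decomposition $P=P_1+\cdots+P_m$ now gives a decomposition $-K_{\widetilde X}=L_1+\cdots+L_m$ into nef classes. Write $\mathbf z=\prod_{\mathcal I}z_{i,\alpha}$ for the product of the Cox variables of $\widetilde X$.

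**Proposition 3.2.** *For an integer $d\geq1$, the following are equivalent.*

(i) *The monomial $\mathbf z^d$ is a product of $md$ monomials, with $d$ of degree $L_j$ for each $j$.*

(ii) *The origin is a sum of $md$ lattice points, with $d$ taken from $P_j$ for each $j$.*

*In particular, $L_1,\ldots,L_m$ come from a nef partition of $\widetilde X$ if and only if $0\in(P_1\cap M)+\cdots+(P_m\cap M)$.*

*Proof.* Assume (i). The map $\Sigma$ sends the exponent of a monomial of degree $L_j$ to a lattice point of $P(L_j)$, which has the form $(\langle u,v_i\rangle+a^j_i)_i$ with $u\in P_j\cap M$. These $md$ vectors add up to $da$. So the sum of the corresponding points $u$ pairs to zero with every $v_i$, and it vanishes.

Conversely, (ii) gives vectors $w^1,\ldots,w^{md}\in\mathbb Z^r_{\geq0}$ of the required degrees, with sum $da$. For each $i$, choose a nonnegative integer matrix of size $md\times a_i$, with row sums $w^1_i,\ldots,w_i^{md}$ and every column sum equal to $d$. One exists because the two totals agree. Use its $(\ell,\alpha)$ entry as the exponent of $z_{i,\alpha}$ in the $\ell^{\text{th}}$ monomial. $\square$

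When $P$ is reflexive, every $a_i$ equals $1$ and $\widetilde X=X$. This gives the lattice-point criterion stated in the introduction.

For surfaces, the multiplicities $a_i$ also control where a nef class fails to be ample.

**Lemma 3.3.** *Suppose $X$ is a surface and $L$ is big and nef. Then on $\widetilde X$ the class $L$ is ample outside*

$$W=\bigcup_{i\,:\,L\cdot D_i=0}\ \bigcap_{\alpha=1}^{a_i}D_{i,\alpha}.$$

*The set indexed by $i$ in this union has codimension $a_i$.*

*Proof.* Let $Q$ be a polygon representing $L$. The indices with $L\cdot D_i=0$ are those for which $v_i$ lies in the interior of a two-dimensional normal cone of $Q$. The function $h(v)=-\min_{u\in P}\langle u,v\rangle$ is convex. Let $\bar h$ be linear on each normal cone of $Q$ and equal to $h$ on the rays of the normal fan of $Q$.

By convexity, the rational numbers $\epsilon_i=\bar h(v_i)-h(v_i)$ are nonnegative, and they vanish unless $L\cdot D_i=0$. Put $E=\sum\epsilon_iD_i$. If $L\cdot D_i=0$, then $\bar h$ is linear near $v_i$, so $E\cdot D_i=-\deg(a)\cdot D_i<0$. For small rational $t>0$, the class $L-tE$ is therefore positive on every invariant curve. So it is ample on $X$, and hence on $\widetilde X$.

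Given a point of $\widetilde X$ outside $W$, choose for each $i$ with $\epsilon_i>0$ a divisor $D_{i,\alpha_i}$ missing it. Then $\sum\epsilon_iD_{i,\alpha_i}$ is effective, represents the class of $E$, and misses the point. The last assertion holds because the invariant divisors of $\widetilde X$ cross transversally, and $D_{i,1},\ldots,D_{i,a_i}$ have a common fixed point. $\square$

## 4. LATTICE POINTS IN SMOOTH MINKOWSKI SUMS

We now construct the polygons. The idea is to share the edges of a smooth polygon unevenly between two summands. One summand receives almost all the edge directions on the right side, and the other receives almost all those on the left. Near the bottom, the two summands then lean away from each other.

We use coordinates $(x,y)$ on $M=\mathbb Z^2$, and write $J=[0,1]\times\{0\}$.

**Definition 4.1.** Let $\lambda_1\le\cdots\le\lambda_H$ and $\rho_1\geq\cdots\geq\rho_H$ be integers with $\sum\lambda_i=\sum\rho_i$. The polygon $\Pi(\lambda;\rho)$ is bounded on the left by the path from the origin with steps $(\lambda_1,1),\ldots,(\lambda_H,1)$, and on the right by the path with steps $(\rho_1,1),\ldots,(\rho_H,1)$.

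As functions of $y$, the left path is convex and the right path is concave, and they have the same endpoints. So $\Pi(\lambda;\rho)$ is a convex lattice polygon, possibly degenerate. The edges of a Minkowski sum of polygons are obtained by merging the edges of the summands in cyclic order. Hence

$$\Pi(\lambda;\rho)+\Pi(\lambda';\rho')=\Pi(\lambda\cup\lambda';\ \rho\cup\rho'),\tag{1}$$

where $\cup$ denotes concatenation followed by sorting.

**Lemma 4.2.** *Suppose the entries of $\lambda$ form a set of consecutive integers, with repetitions allowed, and the same is true of $\rho$. Then $\Pi(\lambda;\rho)+\ell J$ is smooth for every integer $\ell\geq1$.*

*Proof.* In counterclockwise order, the primitive edge vectors are $(1,0)$, then $(s,1)$ as $s$ decreases through the values of $\rho$, then $(-1,0)$, and then $-(s,1)$ as $s$ decreases through the values of $\lambda$. Each cyclically consecutive pair has determinant $1$. $\square$

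We write $s^{[t]}$ for the entry $s$ repeated $t$ times. For $k\geq2$, let

$$A_k=\Pi\big((k+1)^{[2k+1]};\ 2k+1,2k,\ldots,1\big),\qquad A'_k=\Pi\big(-k,-k+1,\ldots,k;\ 0^{[2k+1]}\big).$$

The polygons in the introduction are $A_2$ and $A_2'+J$.

**Proposition 4.3.** *In each of the following cases, $P_1+P_2$ is smooth, and $u_0$ is an interior lattice point of $P_1+P_2$ which does not lie in $(P_1\cap M)+(P_2\cap M)$.*

(i) $P_1=A_2$, $\ P_2=A_2'+J$, *and* $u_0=(2,1)$.

(ii) $P_1=A_k+J$, $\ P_2=A_k'+J$, *and* $u_0=(3,1)$, *for any* $k\geq3$.

*Proof.* By (1), the left slopes of $A_k+A_k'$ take the values $-k,\ldots,k+1$, and the right slopes take the values $2k+1,\ldots,0$. So Lemma 4.2 gives smoothness.

Both $A_k$ and $A'_k$ lie in the half-plane $y\geq0$, and meet the line $y=0$ only at the origin. They meet the line $y=1$ in the intervals $[k+1,2k+1]$ and $[-k,0]$, respectively. Let $\ell$ be the total number of copies of $J$, so $\ell=1$ in (i) and $\ell=2$ in (ii). Then $P_1+P_2$ has height $4k+2$ and meets the line $y=1$ in $[-k,2k+1+\ell]$. Thus $u_0=(\ell+1,1)$ is an interior point.

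If two lattice points of the summands add up to a point of height one, then one has height zero and the other has height one. The first coordinate of their sum therefore lies in

$$[-k,\ \ell]\ \cup\ [k+1,\ 2k+1+\ell].$$

This set does not contain $\ell+1$, because $\ell+1\le k$. $\square$

*Proof of Theorem 1.* In either case of Proposition 4.3, translate $P_2$ by $-u_0$ and form the variety $\widetilde X$ of Section 3. It is smooth and Fano by Proposition 3.1. The classes $L_1$ and $L_2$ are nef, and they are big because $P_1$ and $P_2$ are two-dimensional. By Proposition 3.2, they do not come from a nef partition.

The multiplicities $a_i$ are the lattice distances from $u_0$ to the edges of $P_1+P_2$. In case (i), before translation, this polygon is defined by $0\le y\le10$ and

$$x\le 1+5y,\quad x\le 2+4y,\quad x\le 4+3y,\quad x\le 7+2y,\quad x\le 11+y,\quad x\le 16,$$
$$x\geq-2y,\quad x\geq-1-y,\quad x\geq-3,\quad x\geq-6+y,\quad x\geq-10+2y,\quad x\geq-15+3y.$$

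The distances from $(2,1)$ to the horizontal edges are $1$ and $9$. For each displayed row they are $4,4,5,7,10,14$. So $r=14$ and $\sum a_i=98$, and $\widetilde X$ has dimension $86$ and Picard number $12$.

For $n=86+t$ with $t\geq1$, take $\widetilde X\times\mathbb P^t$ with the classes $L_1+H$ and $L_2+tH$, where $H$ is the hyperplane class. A nef partition of the product would restrict to one of $\widetilde X$.

For the second statement, use case (ii). Both summands have two horizontal edges, so the curves on which $L_1$ or $L_2$ has degree zero correspond to non-horizontal edges of $P_1+P_2$. The primitive normal of such an edge has first coordinate $\pm1$. Since $P_1+P_2$ contains $[-k,2k+3]\times\{1\}$, the lattice distance from $(3,1)$ to the edge is at least $\min(k+3,2k)=k+3$. By Lemma 3.3, both classes are ample outside a closed set of codimension at least $k+3$. $\square$

For Theorem 2 we need thinner polygons, for which many multiples of the missing point also fail to decompose.

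**Proposition 4.4.** *Let $b\geq3$ and $\beta=\binom b2$, and set*

$$P_1=\Pi\big(b^{[\beta+b]};\ (b+1)^{[\beta]},b,b-1,\ldots,1\big),\qquad P_2=\Pi\big((-1)^{[\beta]},0,1,\ldots,b-1;\ 0^{[\beta+b]}\big)+J.$$

*Then $P_1+P_2$ is smooth and contains $u_0=(2,1)$ in its interior. For $d\geq1$, the point $du_0$ is a sum of $d$ lattice points of $P_1$ and $d$ lattice points of $P_2$ if and only if $3d>b$.*

*Proof.* In each polygon the two sequences have the same sum, because $\beta=0+1+\cdots+(b-1)$. After merging, the left slopes take the values $-1,\ldots,b$ and the right slopes take the values $b+1,\ldots,0$. So $P_1+P_2$ is smooth. It has height greater than one and meets the line $y=1$ in $[-1,b+2]$, so $u_0$ is an interior point.

Every lattice polygon has a unimodular triangulation, so each lattice point of $dP_j$ is a sum of $d$ lattice points of $P_j$. We must therefore decide whether there is a lattice point $(x,y)\in dP_1$ with $(2d-x,d-y)\in dP_2$. Necessarily $0\le y\le d$. Within this strip, $dP_1$ is defined by $by\le x\le(b+1)y$, and $dP_2$ is defined by $-y\le x\le d$. So the conditions are

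$$0\le y\le d,\qquad by\le x\le(b+1)y,\qquad d\le x\le 3d-y.\tag{2}$$

An integer solution has $x\geq1$, so $y\geq1$. Then $b\le x\le3d-1$.

Conversely, suppose $3d>b$, and take $y=\lceil d/b\rceil$ and $x=by$. All the conditions in (2) are immediate except $x+y\le3d$. If $y=1$, this says $b+1\le3d$, which holds. If $y\geq2$, then $d>b(y-1)\geq x/2$, and so $x+y<2d+d$. $\square$

## 5. CALABI-YAU COMPLETE INTERSECTIONS

In this section and the next, $X$ is a smooth toric Fano variety of dimension $n$, and $-K_X=L_1+\cdots+L_m$ with each $L_j$ big and nef and $m<n$. We choose polytopes $P_j$ for the $L_j$ whose sum $P$ is the reflexive polytope of $X$. By a *smooth complete intersection* we mean the common zero locus $Z$ of sections $f_j\in H^0(X,L_j)$ whose differentials are independent along $Z$.

**Proposition 5.1.** *A smooth complete intersection $Z$ is nonempty and connected, has trivial canonical bundle, and satisfies $H^i(Z,\mathcal O_Z)=0$ for $0<i<n-m$. The Koszul complex induces an isomorphism $H^{n-m}(Z,\mathcal O_Z)\cong H^n(X,K_X)$.*

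*Proof.* The canonical bundle is trivial by adjunction. The Koszul resolution of $\mathcal O_Z$ has summands $\mathcal O(-L_S)$, where $L_S=\sum_{j\in S}L_j$ and $S\subseteq\{1,\ldots,m\}$.

We use the Batyrev-Borisov vanishing theorem: if $L$ is big and nef, then $H^i(X,-L)=0$ for $i<n$. See [CLS11, Theorem 9.2.7], whose proof works over any field. If $S$ is a proper subset, then $H^n(X,-L_S)$ also vanishes, since it is dual to $H^0(X,-L_{S^c})$. So $\mathcal O(-L_S)$ is acyclic for every nonempty proper $S$. The two end terms contribute only $H^0(X,\mathcal O_X)=\mathbb F$ and $H^n(X,K_X)$, and the statements follow. $\square$

In characteristic zero, Bertini's theorem shows that a general $Z$ is smooth. In small characteristic we need a direct argument.

**Lemma 5.2.** *Suppose $m=2$, and $M'_G=M_G$ for every face $G$ of $P_1$ and of $P_2$. Then general sections $f_1,f_2$ define a smooth complete intersection, in any characteristic.*

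*Proof.* It suffices to show, for each torus orbit $O$, that the restrictions of $f_1$ and $f_2$ to $O$ have independent differentials at their common zeros. Let $G=G_1+G_2$ be the face of $P$ corresponding to $O$. Write $g=\dim G$ and $g_j=\dim G_j$, and put $V=M_G\otimes\mathbb F$ and $V_j=M_{G_j}\otimes\mathbb F\subseteq V$. Lemma 2.1 gives $V=V_1+V_2$.

Translate $G_j$ so that the origin is one of its vertices. Then $f_j$ restricts to a general Laurent polynomial $\sum_{u\in G_j\cap M}c_u\chi^u$ on the torus $O$. Its value and logarithmic differential at a point $t\in O$ are

$$\Big(\sum c_u\chi^u(t),\ \sum c_u\chi^u(t)\,u\Big)\in\mathbb F\oplus V_j.$$

Since $M'_{G_j}=M_{G_j}$, this is a surjective linear function of the coefficients.

The vanishing of both $f_j$ and $df_j$ at a point thus imposes $g_j+1$ conditions. These depend only on the image of the point in the quotient torus with character lattice $M_{G_j}$, which has dimension $g_j$. So a general $f_j$ has nonzero differential at all its zeros.

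The pairs of nonzero proportional vectors in $V_1\times V_2$ form a set of dimension at most $\dim(V_1\cap V_2)+1=g_1+g_2-g+1$. So a common zero with nonzero proportional differentials at a given point imposes at least $2+(g-1)$ conditions. Since $\dim O=g$, a general pair has no such point. $\square$

**Lemma 5.3.** *If $\widetilde X$ is obtained from a surface as in Section 3, and $L$ is nef, then every face $\widetilde G$ of $\widetilde P(L)$ satisfies $\widetilde M'_{\widetilde G}=\widetilde M_{\widetilde G}$.*

*Proof.* Let $S\subseteq\mathcal I$ be the union of the supports of the points of $\widetilde G$. Then $\widetilde G$ consists of all points of $\widetilde P(L)$ supported in $S$, and $G=\Sigma(\widetilde G)$ is a face of $P(L)$. The map $\Sigma$ sends $\widetilde M_{\widetilde G}$ to $M_G$, with kernel generated by the vectors $e_{i,\alpha}-e_{i,\alpha'}$ for $(i,\alpha),(i,\alpha')\in S$.

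Since $\dim G\le2$, we have $M'_G=M_G$. Every lattice point of $G$ lifts to a lattice point of $\widetilde G$, so $\widetilde M'_{\widetilde G}$ surjects onto $M_G$. If $(i,\alpha)$ and $(i,\alpha')$ lie in $S$, some vertex of $G$ has $i^{\text{th}}$ coordinate at least one. That vertex has two lifts differing by $e_{i,\alpha}-e_{i,\alpha'}$. So $\widetilde M'_{\widetilde G}$ contains the kernel as well. $\square$

## 6. THE HASSE INVARIANT AND FROBENIUS SPLITTING

Now let $\mathbb F$ have characteristic $p>0$. A smooth connected projective variety $Z$ with trivial canonical bundle is Frobenius split if and only if Frobenius acts nontrivially on $H^{\dim Z}(Z,\mathcal O_Z)$; see [MR85] or [BK05, §1.3]. For toric complete intersections, this action is given by the familiar formula for the Hasse invariant. As before, $\mathbf z$ denotes the product of the Cox variables.

**Lemma 6.1.** *A smooth complete intersection $Z=\{f_1=\cdots=f_m=0\}$ is Frobenius split if and only if $\mathbf z^{p-1}$ has nonzero coefficient in $(f_1\cdots f_m)^{p-1}$.*

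*Proof.* The $p^{\text{th}}$ power map on $\mathcal O_Z$ lifts to the Koszul resolution, acting on $\mathcal O(-L_S)$ by $g\mapsto g^p\prod_{j\in S}f_j^{p-1}$. Identify the last term with the ideal sheaf $\mathcal O(K_X)=\mathcal O(-\sum D_i)$, and write

$$(f_1\cdots f_m)^{p-1}/\mathbf z^{p-1}=\sum_u c_u\chi^u.$$

By Proposition 5.1, Frobenius on $H^{n-m}(Z,\mathcal O_Z)$ corresponds to the endomorphism of $H^n(X,K_X)$ induced by $g\mapsto\sum_uc_u\chi^ug^p$.

Compute this cohomology with the Čech complex of the invariant affine cover. The complex is graded by $M$ and defined over $\mathbb F_p$, and $H^n(X,K_X)$ is one-dimensional of weight zero. The map $g\mapsto\chi^ug^p$ sends weight zero to weight $u$, so it induces zero when $u\neq0$. When $u=0$, it fixes a generator defined over $\mathbb F_p$. Thus Frobenius multiplies this generator by $c_0$. $\square$

**Proposition 6.2.** *Suppose smooth complete intersections exist in characteristic $p$. If the origin is a sum of lattice points, $p-1$ from each $P_j$, then the general one is Frobenius split. Otherwise none is.*

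*Proof.* Let $c_{j,u}$, for $u\in P_j\cap M$, be the coefficients of $f_j$. The coefficient in Lemma 6.1 is

$$\sum_\mu\ \prod_{j=1}^m\Big((p-1)!\prod_{u\in P_j\cap M}\frac{c_{j,u}^{\,\mu_{j,u}}}{\mu_{j,u}!}\Big).$$

Here $\mu$ runs over the nonnegative integer solutions, for $d=p-1$, of

$$\sum_u\mu_{j,u}=d\quad\text{for each }j,\qquad\sum_{j,u}\mu_{j,u}\,u=0.\tag{3}$$

Different solutions give different monomials in the $c_{j,u}$, and all the factorials are prime to $p$. So this polynomial is nonzero exactly when (3) has a nonnegative integer solution. $\square$

*Proof of Theorem 2.* For (a), the tuples defining smooth complete intersections form an open subscheme of an affine space over $\mathbb Z$. It is nonempty in characteristic zero, and hence in all but finitely many characteristics. It remains to find a nonnegative integer solution of (3) for all large $d$.

The origin is an interior point of $P$, so it is a sum of interior points of the $P_j$. Therefore (3) with $d=1$ has a solution $\lambda$ with all entries positive, and we may take $\lambda$ rational. It also has an integer solution $\nu$, possibly with negative entries. Indeed, choose any $u_j\in P_j\cap M$, and use Lemma 2.1 to write $-\sum u_j$ as an element of $M'_{P_1}+\cdots+M'_{P_m}$.

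Let $e$ be a common denominator of the entries of $\lambda$, and write $d=qe+s$ with $0\le s<e$. Then $qe\lambda+s\nu$ is an integer solution of (3), and it is nonnegative once $q$ is large. Proposition 6.2 now gives (a).

For (b), take the polygons of Proposition 4.4 with $b=3(k-1)$. Translate $P_2$ by $-u_0$, and form the smooth Fano variety $\widetilde X$, with its big and nef classes $L_1$ and $L_2$. Its dimension exceeds two, since the top edge of the polygon is at distance greater than one from $u_0$. By Lemmas 5.2 and 5.3 and Proposition 5.1, the general complete intersection is a smooth Calabi-Yau variety in every characteristic.

The criterion of Proposition 6.2 for $\widetilde X$ is condition (i) of Proposition 3.2 with $d=p-1$. By Propositions 3.2 and 4.4, it holds if and only if $3(p-1)>b$, that is, if and only if $p>k$. $\square$

## REFERENCES

[ACG26] M. Artebani, P. Comparin, and R. Guilbot, *Calabi-Yau complete intersections associated to good pairs of generalized nef partitions*, arXiv:2602.14851.

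[BBCG15] A. Bahri, M. Bendersky, F. R. Cohen, and S. Gitler, *Operations on polyhedral products and a new topological construction of infinite families of toric manifolds*, Homology Homotopy Appl. **17** (2015), 137–160.

[BB96] V. Batyrev and L. Borisov, *On Calabi-Yau complete intersections in toric varieties*, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 39–65.

[Bo93] L. Borisov, *Towards the mirror symmetry for Calabi-Yau complete intersections in Gorenstein toric Fano varieties*, arXiv:alg-geom/9310001.

[BK05] M. Brion and S. Kumar, *Frobenius splitting methods in geometry and representation theory*, Birkhäuser, 2005.

[CLS11] D. Cox, J. Little, and H. Schenck, *Toric varieties*, American Mathematical Society, 2011.

[CL26] J. Curtis and G. Liu, *Integer decomposition property of three-dimensional smooth polytopes: a shorter proof*, arXiv:2610.17270.

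[Ew86] G. Ewald, *Spherical complexes and nonprojective toric varieties*, Discrete Comput. Geom. **1** (1986), 115–122.

[Fa02] N. Fakhruddin, *Multiplication maps of linear systems on smooth projective toric surfaces*, arXiv:math/0208178.

[Gi98] A. Givental, *A mirror theorem for toric complete intersections*, in Topological field theory, primitive forms and related topics (Kyoto, 1996), Birkhäuser, 1998, 141–175.

[HNPS08] C. Haase, B. Nill, A. Paffenholz, and F. Santos, *Lattice points in Minkowski sums*, Electron. J. Combin. **15** (2008), Note 11.

[Il90] L. Illusie, *Ordinarité des intersections complètes générales*, in The Grothendieck Festschrift, Vol. II, Birkhäuser, 1990, 375–405.

[Mc11] D. McDuff, *The topology of toric symplectic manifolds*, Geom. Topol. **15** (2011), 145–190.

[MR85] V. B. Mehta and A. Ramanathan, *Frobenius splitting and cohomology vanishing for Schubert varieties*, Ann. of Math. **122** (1985), 27–40.

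[MP95] D. Morrison and M. R. Plesser, *Summing the instantons: quantum cohomology and mirror symmetry in toric varieties*, Nuclear Phys. B **440** (1995), 279–354.

[Od97] T. Oda, *Problems on Minkowski sums of convex lattice polytopes*, 1997, arXiv:0812.1418.

[Ov23] M. Ovcharenko, *On the existence of nef-partitions for smooth well-formed Fano weighted complete intersections*, arXiv:2306.08611.

[Ro21] S. Robins, *Integer decomposition property of polytopes*, arXiv:2107.05788.
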